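\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\met}{\mathsf{met}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Rotations and Popularity:\\ Popular Maximum Matchings in $O(m\sqrt n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study maximum matchings in a bipartite graph with $n$ vertices, $m$ edges, and strict preferences on both sides. Some maximum matching is always {\em popular}, in the sense that no other maximum matching beats it in an election among the vertices. The best known algorithm for finding one takes $O(mn)$ time. We give a deterministic $O(m\sqrt n)$ algorithm, which matches the Hopcroft--Karp bound for the problem without preferences. The algorithm extends to the many-to-many setting with lower quotas. It rests on a structure theorem: the popular perfect matchings of a many-to-many instance are an affine image of the integer solutions of $O(m)$ difference constraints. The same holds for the popular maximum matchings of a one-to-one instance. Hence these polytopes have extended formulations of linear size, and the corresponding min-cost problems reduce to min-cost flow in a network with $O(m)$ arcs.
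\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $G=(A\cup B,E)$ be a simple bipartite graph with $n$ vertices and $m$ edges, and without isolated vertices. We refer to the members of $A$ as {\em agents} and to those of $B$ as {\em jobs}. Each vertex $v$ has an integer capacity $\capac(v)$ and ranks its incident edges strictly. This is the {\em many-to-many} setting. In the {\em hospitals/residents} setting all agents have capacity~1, and in the {\em one-to-one} setting all vertices do. For $F\subseteq E$, we write $F(v)$ for the set of edges of $F$ at $v$.

\begin{definition}
A set $M\subseteq E$ is a matching if $|M(v)|\le\capac(v)$ for all $v$. It is perfect if equality holds for all $v$. It is maximum if it has the largest possible size, which we denote by $\mu$.
\end{definition}

When doctors are sent to understaffed hospitals or reviewers are assigned to papers, filling positions comes first and preferences come second. A stable matching can be found in linear time~\cite{GS62}, but it may have only $\mu/2$ edges. So we need another rule for choosing among the maximum matchings.

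\paragraph{\bf Popularity.}
Popularity lets the vertices decide by voting. For distinct edges $e,e'$ at $v$, let $\vote_v(e,e')$ be $1$ if $v$ prefers $e$ and $-1$ otherwise. Two matchings $M$ and $N$ are compared as in~\cite{BK19}.
\begin{itemize}
\item Vertex $v$ pads the smaller of $M(v)\setminus N(v)$ and $N(v)\setminus M(v)$ with dummy edges until the sizes agree. Dummy edges are worse than all real edges.
\item Its vote $\vote_v(M,N)$ is the minimum of $\sum_e\vote_v(e,\psi(e))$ over all bijections $\psi$ from the first set to the second.
\end{itemize}
Let $\Delta(M,N)=\sum_v\vote_v(M,N)$. Since both directions take a minimum, $\Delta(N,M)\le-\Delta(M,N)$.

\begin{definition}
A maximum matching $M$ is a popular maximum matching if $\Delta(M,N)\ge0$ for every maximum matching $N$. Popularity within any other family of matchings is defined in the same way.
\end{definition}

\paragraph{\bf Lower quotas.}
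More generally, each vertex may have an integer lower quota $\low(v)$ with $0\le\low(v)\le\capac(v)$. A matching is {\em feasible} if $|M(v)|\ge\low(v)$ for all $v$. It is {\em critical} if it maximizes $\sum_v\min\{|M(v)|,\low(v)\}$. Let $\Lambda$ be this maximum value, or 1 if the value is 0. If $\low=\capac$ on $A$ and $\low=0$ on $B$, then the critical matchings are the maximum matchings and $\Lambda=\mu$.

\paragraph{\bf Our problem.}
Kavitha~\cite{Kav14} proved that every one-to-one instance has a popular maximum matching, and found one in $O(mn)$ time. Her algorithm runs the Gale--Shapley algorithm on $|A|$ levels. Equivalently, it finds a stable matching in a {\em colorful} instance that contains one copy of each edge per level.

Later work follows the same pattern. In particular, the algorithms for min-cost popular maximum matchings in the one-to-one setting~\cite{Kav24} and for min-cost popular perfect matchings in the many-to-many setting~\cite{KM24} optimize over the stable matchings of an instance with $\Theta(m\sum_{a\in A}\capac(a))$ edges. To our knowledge, the $O(mn)$ bound has not been improved. Two questions arise.
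\begin{enumerate}
\item Can a popular maximum matching be found in the $O(m\sqrt n)$ time that Hopcroft and Karp~\cite{HK73} need for an arbitrary maximum matching?
\item Can the set of all solutions be described without copying the graph once per level?
\end{enumerate}
We answer both questions affirmatively. All our algorithms are deterministic.

\begin{theorem}
\label{thm:first}
A popular maximum matching in a many-to-many instance can be computed in $O(m\cdot\min\{\sqrt\mu,\,n^{2/3}\})$ time. This is $O(m\sqrt n)$ in the one-to-one and hospitals/residents settings. More generally, given lower quotas, a largest popular critical matching can be computed in $O(m\cdot\min\{\sqrt\Lambda,\,n^{2/3}\})$ time.
\end{theorem}

\begin{theorem}
\label{thm:second}
Let $\mathcal P$ be either the set of popular perfect matchings of a many-to-many instance that has a perfect matching, or the set of popular maximum matchings of a one-to-one instance. In $O(m\cdot\min\{\sqrt\mu,\,n^{2/3}\})$ time we can compute a system of at most $4m+n$ inequalities $h_j-h_i\le c_{ij}$, and an affine map that sends its integer solutions onto the incidence vectors of $\mathcal P$. Consequently:
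\begin{enumerate}
\item The convex hull of these vectors has an extended formulation of size $O(m)$.
\item For integer edge costs of absolute value at most $C$, where $C\ge2$, a min-cost member of $\mathcal P$ can be found in $m^{1+o(1)}\log C$ additional time. For real costs, $O(m^2\log^2m)$ operations suffice.
\end{enumerate}
\end{theorem}

\subsection{Background and Related Results}
Popular matchings go back to G\"ardenfors~\cite{Gar75}, and Brandl and Kavitha~\cite{BK19} introduced the voting rule that we use for vertices with capacities. Popularity under lower quotas was studied in~\cite{NN17,Kav21}. The most general result of this kind is due to Nasre, Nimbhorkar, Ranjan, and Sarkar~\cite{NNRS22}. They find a largest popular critical matching in the many-to-many setting by a proposal algorithm with $2+\sum_v\low(v)$ levels. Cs\'aji, Kir\'aly, Takazawa, and Yokoi~\cite{CKTY24} give a polynomial-time algorithm for a popular maximum-weight solution under matroid constraints.

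Minimizing cost over the matchings that are popular among {\em all} matchings is NP-hard~\cite{FKPZ19}. The two problems in Theorem~\ref{thm:second} were shown to be tractable by Kavitha~\cite{Kav24} and by Kavitha and Makino~\cite{KM24}. The extended formulation in~\cite{Kav24} has size $O(mn)$. The algorithm in~\cite{KM24} applies Fleiner's method for min-cost matroid kernels~\cite{Fle03} to the colorful instance.

The stable matchings of an instance correspond to the closed sets of a poset of {\em rotations}~\cite{IL86}. The rotations can be listed in linear time~\cite{Gus87}, and they reduce the min-cost stable matching problem to minimum cut~\cite{ILG87}. See~\cite{BAM07} for the many-to-many case. Our structure theorem is a periodic counterpart of this theory. Its integer variables resemble the height functions that describe perfect matchings of planar bipartite graphs~\cite{Pro02}.

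Without preferences, a maximum matching can be found in almost-linear time by min-cost flow algorithms~\cite{CKL22,vdB23}. These do not directly apply to Theorem~\ref{thm:first}, because the edge weights that express popularity depend on the matching being sought. We use them only in Theorem~\ref{thm:second}.

\subsection{Techniques}
We allow the colorful instance of~\cite{Kav14,Kav24,KM24} to have one color for every integer. Instead of building it, we record one integer per vertex: its position in an endlessly repeated preference list. Such positions are cutoffs in the sense of~\cite{AL16}. Section~\ref{sec:char} characterizes popularity in these terms. That section recasts the certificates of~\cite{Kav24,KM24,NNRS22}, and we include direct proofs.

The new ingredient is in Section~\ref{sec:rot}. If every vertex moves once around its list, then the matching is unchanged. We show that one such turn splits into rotations, and that {\em every} rotation, at any level and for any matching with the same degrees, is one of these. So we only need to record how often each rotation has been eliminated, and these numbers are governed by $O(m)$ difference constraints.

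The algorithm in Section~\ref{sec:algo} has two phases, like those in~\cite{HK73,ET75,GT89}. We describe it for the one-to-one setting. After $O(\sqrt n)$ levels of proposals, only $O(\sqrt n)$ augmentations remain; this size guarantee was already observed in~\cite{Kav14}. The difficulty lies in the second phase. An arbitrary augmenting path may destroy popularity, while further proposals may climb through linearly many levels. We use the difference constraints to skip all these levels by one shortest path computation. A safe augmenting path can then be read off, so each augmentation takes $O(m)$ time. Section~\ref{sec:cost} uses the same constraints to prove Theorem~\ref{thm:second}.

\section{A characterization via counters}
\label{sec:char}
This section encodes edge sets by integer vectors and identifies the vectors that certify popularity. Until Section~\ref{sec:critical}, we assume that a feasible matching exists. Let $V=A\cup B$, let $d(v)$ be the degree of $v$ in $G$, and let $d\in\Z^V$ be the vector of degrees.

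\paragraph{\bf States.}
Each vertex $v$ lists its edges as $e_1,\dots,e_{d(v)}$ in {\em scanning order}. This order goes from best to worst for an agent, and from worst to best for a job. A {\em dart} is a pair $(v,e)$ where $e$ is an edge at $v$. A {\em state} is any vector $t\in\Z^V$. It gives each dart a {\em counter}
\[
y_t(v,e_i)=\Big\lfloor\frac{t_v-i}{d(v)}\Big\rfloor+1 .
\]
Write $t_v=\ell\cdot d(v)+r$ with $0\le r<d(v)$. The first $r$ counters of $v$ equal $\ell+1$ and the others equal $\ell$. We call $\ell$ the {\em level} of $v$, denoted by $\ell(v)$, and we call $(v,e_{r+1})$ the {\em next dart} of $v$. To {\em advance} $v$ is to increase $t_v$ by one. This increments the counter of the next dart and changes no other counter.

The counters of $v$ are nondecreasing in $t_v$, and they all vanish when $t_v=0$. An integer vector $y$ on the darts is the counter vector of a state if and only if every $v$ satisfies
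\begin{equation}
\label{eq:list}
y(v,e_1)\ \ge\ y(v,e_2)\ \ge\ \cdots\ \ge\ y(v,e_{d(v)})\ \ge\ y(v,e_1)-1 .
\end{equation}
For an edge $e=(a,b)$ with $a\in A$ and $b\in B$, define the {\em gap} of $e$, and with it an edge set:
\[
g_t(e)=y_t(a,e)-y_t(b,e)+2,\qquad M_t=\{e\in E: g_t(e)\ge1\}.
\]
Informally, $y_t(a,e)+2$ counts the proposals along $e$ and $y_t(b,e)$ counts the rejections. The set $M_t$ need not respect the capacities. Note that $M_{t+d}=M_t$.

\paragraph{\bf Loads.}
For $F\subseteq E$, define the {\em load} $s_F(b)=|F(b)|$ of a job $b$ and $s_F(a)=-|F(a)|$ of an agent~$a$. The loads always sum to zero. We abbreviate $s_{M_t}$ to $s_t$. Let
\[
[p(b),q(b)]=[\low(b),\capac(b)]\qquad\text{and}\qquad[p(a),q(a)]=[-\capac(a),-\low(a)] .
\]
Then $F$ is a feasible matching if and only if $p\le s_F\le q$.

Suppose the next dart of $v$ is $(v,e)$, and let $u$ be the other end of $e$. Advancing $v$ changes $M_t$ in exactly two cases:
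\begin{itemize}
\item $v$ is an agent and $g_t(e)=0$, so $e$ enters $M_t$;
\item $v$ is a job and $g_t(e)=1$, so $e$ leaves $M_t$.
\end{itemize}
In these cases we say that $v$ {\em points to} $u$. Advancing $v$ then {\em flips} $e$ and moves one unit of load from $v$ to $u$. In all other cases $v$ is {\em idle}. A vertex never loses load when another vertex advances, so
\begin{equation}
\label{eq:mono}
t\le t'\ \text{ and }\ t_v=t'_v\quad\Longrightarrow\quad s_t(v)\le s_{t'}(v).
\end{equation}

\begin{definition}
A state $t$ is regular if $t_v\le0$ whenever $s_t(v)<q(v)$, and $t_v\ge0$ whenever $s_t(v)>p(v)$. A witness is a regular state $t$ such that $M_t$ is a feasible matching.
\end{definition}

\begin{lemma}
\label{lem:suff}
If $t$ is a witness, then $M_t$ is a largest popular feasible matching.
\end{lemma}
\begin{proof}
Let $M=M_t$. Put $f_a(e)=1+y_t(a,e)$ for agents and $f_b(e)=1-y_t(b,e)$ for jobs, so that $g_t(e)=f_a(e)+f_b(e)$. By \eqref{eq:list}, the values of $f_v$ differ by at most one, and $f_v(e)>f_v(e')$ implies that $v$ prefers $e$ to $e'$. By regularity, $f_v\ge1$ if $|M(v)|<\capac(v)$, and $f_v\le1$ if $|M(v)|>\low(v)$.

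Let $N$ be a feasible matching and consider any bijection by which $v$ compares $M$ with $N$. It has three kinds of pairs, where $e\in M\setminus N$ and $e'\in N\setminus M$.
\begin{itemize}
\item Edge $e$ is paired with $e'$. The vote is at least $(2f_v(e)-1)-2f_v(e')$. Indeed, both quantities equal 1 if $f_v(e)>f_v(e')$, and otherwise the bound is at most $-1$.
\item Edge $e$ is paired with a dummy. Then $|M(v)|>|N(v)|\ge\low(v)$, so the vote is $1\ge2f_v(e)-1$.
\item Edge $e'$ is paired with a dummy. Then $|M(v)|<|N(v)|\le\capac(v)$, so the vote is $-1\ge-2f_v(e')+1$.
\end{itemize}
Summing over all pairs and all vertices gives
\[
\Delta(M,N)\ \ge\sum_{e\in M\setminus N}(2g_t(e)-2)\ -\sum_{e'\in N\setminus M}2g_t(e')\ +\ \sum_v\max\{0,|N(v)|-|M(v)|\}.
\]
Edges in $M$ have gap at least 1 and all other edges have gap at most 0. So $\Delta(M,N)\ge0$. If $|N|>|M|$, then the last sum is positive. Hence $\Delta(N,M)\le-\Delta(M,N)<0$, and $N$ is not popular. \qed
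\end{proof}

The converse holds in the two situations of Theorem~\ref{thm:second}.

\begin{lemma}
\label{lem:nec}
Suppose that (i)~$\low=\capac$, or (ii)~all capacities are at most 1 and all feasible matchings have the same size. Then every popular feasible matching $M$ equals $M_t$ for some witness $t$.
\end{lemma}
\begin{proof}
Form a digraph on the darts and one more node $o$. An arc $\alpha\to\beta$ of length $\lambda$ stands for the constraint $y(\beta)\le y(\alpha)+\lambda$. There are three kinds of arcs.
\begin{itemize}
\item {\em List arcs:} $(v,e_i)\to(v,e_{i+1})$ of length 0 for $i<d(v)$, and $(v,e_{d(v)})\to(v,e_1)$ of length 1.
\item {\em Edge arcs:} for $e=(a,b)$, the arc $(a,e)\to(b,e)$ of length 1 if $e\in M$, and the arc $(b,e)\to(a,e)$ of length $-2$ if $e\notin M$.
\item {\em Ground arcs} of length 0: $o\to(v,e)$ if $s_M(v)<q(v)$, and $(v,e)\to o$ if $s_M(v)>p(v)$.
\end{itemize}
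If there is no negative cycle, then the constraints have an integer solution with $y(o)=0$. This solution is the counter vector of a witness $t$ with $M_t=M$.

So suppose $Z$ is a simple cycle of negative length. Let $N$ be obtained from $M$ by flipping the edges whose edge arcs lie on $Z$. Each flip raises the load at the tail of the arc by one and lowers the load at its head by one.

Call the part of $Z$ between two consecutive edge arcs a {\em stretch} if it avoids $o$. A stretch consists of list arcs of a single vertex $v$. It joins an edge $e\in M$ and an edge $e'\notin M$, running from $e'$ to $e$ if $v$ is an agent and from $e$ to $e'$ if $v$ is a job. If $v$ prefers $e$ to $e'$, then the stretch must use the list arc of length~1. Its length is therefore at least $(1+\vote_v(e,e'))/2$.

Suppose $Z$ avoids $o$. Then it has $k$ edge arcs of each type and $2k$ stretches, for some $k$. The loads are unchanged, so $N$ is feasible. The stretches at $v$ form a bijection between $M(v)\setminus N(v)$ and $N(v)\setminus M(v)$. Thus the length of $Z$ is at least $k-2k+(2k+\Delta(M,N))/2$. This gives $\Delta(M,N)<0$, a contradiction.

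Suppose $Z$ contains $o$, which is possible only in case~(ii). Let $Z$ go from $o$ to a dart of $u$ and return from a dart of $u'$. We have $u\ne u'$ because $q(u)-p(u)\le1$. Passing from $M$ to $N$ raises the load of $u$ by one, lowers the load of $u'$ by one, and preserves all other loads. So $N$ is feasible, and hence $|N|=|M|$. Therefore $Z$ has $k$ edge arcs of each type and $2k-1$ stretches, for some $k$. Moreover, one of $u,u'$ is matched only in $M$ and the other only in $N$. Their votes cancel, and neither has a stretch. Every other vertex that changes its edge has exactly one stretch. Thus the length of $Z$ is at least
\[
k-2k+\frac{2k-1+\Delta(M,N)}2=\frac{\Delta(M,N)-1}2 .
\]
The length is at most $-1$, so again $\Delta(M,N)<0$. \qed
\end{proof}

\section{A periodic family of rotations}
\label{sec:rot}
Call two states {\em equivalent} if they have the same load vector. In this section we describe all states equivalent to a given one. Quotas play no role here, so the description also applies to the intermediate states of our algorithm.

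\subsection{Rotations}
We write $t\vee t'$ for the coordinatewise maximum of $t$ and $t'$.

\begin{lemma}
\label{lem:follow}
Let $t$ and $t'$ be equivalent. If $v$ points to $u$ at $t$ and $t'_v>t_v$, then $t'_u>t_u$.
\end{lemma}
\begin{proof}
Let $t''=t\vee t'$. At each vertex, $t''$ agrees with $t$ or with $t'$. So \eqref{eq:mono} gives $s_{t''}\ge s_t$. Both vectors sum to zero, hence $s_{t''}=s_t$.

Let $t^+$ be obtained from $t$ by advancing $v$. Then $t^+\le t''$ and $s_{t^+}(u)=s_t(u)+1$. If $t'_u\le t_u$, then $t''_u=t^+_u$, and \eqref{eq:mono} gives $s_{t''}(u)\ge s_t(u)+1$. This is a contradiction. \qed
\end{proof}

\begin{definition}
A rotation exposed at $t$ is a set $\rho$ of darts of one of two kinds. A trivial rotation consists of the next dart of one idle vertex. A nontrivial rotation consists of the next darts of the vertices on a directed cycle of pointers. To eliminate $\rho$ is to advance each of its vertices once.
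\end{definition}

A rotation is trivial if and only if it has one dart, and eliminating it flips nothing. The darts of a nontrivial rotation lie on distinct edges, since agents point along edges of gap 0 and jobs along edges of gap~1. Eliminating it flips all these edges, and each vertex on the cycle sends and receives one unit of load. In both cases the new state is equivalent to $t$, and the counter vector increases by the indicator vector $\mathbf 1_\rho$.

\begin{lemma}
\label{lem:walk}
If $t\le t'$ are equivalent, then $t'$ can be reached from $t$ by eliminating rotations. Given $t$ and $t'$, such a sequence can be found in $O(n+\sum_v(t'_v-t_v))$ time.
\end{lemma}
\begin{proof}
Call $v$ {\em unfinished} if its current position is below $t'_v$. We keep a stack of distinct unfinished vertices, each pointing to the one above it. When the stack is empty, we push any unfinished vertex, or stop if there is none. Otherwise let $v$ be the top vertex.
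\begin{itemize}
\item If $v$ is idle, eliminate its trivial rotation and pop it.
\item If $v$ points to a vertex on the stack, eliminate the resulting cycle and pop its vertices.
\item Otherwise push the vertex to which $v$ points. It is unfinished by Lemma~\ref{lem:follow}.
\end{itemize}
Whether one vertex points to another depends only on the positions of these two vertices. So pointers between vertices that stay on the stack remain valid. The current state is always at most $t'$ and equivalent to it. Each push or pop takes constant time, and each pop advances a vertex. \qed
\end{proof}

The next lemma is where periodicity enters.

\begin{lemma}
\label{lem:const}
Let $t,t',t''$ be equivalent states and let $\rho$ be exposed at $t$. Then $y_{t''}-y_{t'}$ is constant on $\rho$.
\end{lemma}
\begin{proof}
It suffices to show that $y_{t'}-y_t$ is constant on $\rho$, since the same argument applies to $t''$. We may assume that $\rho$ is nontrivial. Adding $d$ to $t'$ preserves its loads and adds one to every counter. So we may also assume that the maximum of $y_{t'}-y_t$ on $\rho$ is exactly~1.

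A dart $(v,e)\in\rho$ is the next dart of $v$ at $t$. Hence $y_{t'}(v,e)>y_t(v,e)$ if and only if $t'_v>t_v$. This holds for one vertex of the cycle, so by Lemma~\ref{lem:follow} it holds for all of them. Thus $y_{t'}-y_t$ equals 1 throughout $\rho$. \qed
\end{proof}

\subsection{A system of difference constraints}
Fix a state $t$. By Lemma~\ref{lem:walk}, in $O(m)$ time we find rotations $\rho_1,\dots,\rho_r$ whose elimination leads from $t$ to $t+d$. We call this sequence the {\em turn}. Every counter increases by exactly one during the turn, so $\rho_1,\dots,\rho_r$ partition the $2m$ darts. Let $j(\alpha)$ be the index of the rotation containing the dart~$\alpha$.

Call an edge {\em active} if it is flipped during the turn. Since $M_{t+d}=M_t$, an active edge is flipped twice, once by each of its darts. So both of its darts lie in nontrivial rotations, and its gap at $t$ is 0 or 1. Both darts of an inactive edge form trivial rotations.

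For a vector $h=(h_1,\dots,h_r)$ and an edge $e=(a,b)$, define
\[
y^h(\alpha)=y_t(\alpha)+h_{j(\alpha)}\qquad\text{and}\qquad g^h(e)=g_t(e)+h_{j(a,e)}-h_{j(b,e)} .
\]
Let $\mathcal S_t$ be the following system in the variables $h$.
\begin{itemize}
\item[(S1)] $y^h$ satisfies \eqref{eq:list} at every vertex.
\item[(S2)] $0\le g^h(e)\le1$ for every active edge $e$.
\item[(S3)] $g^h(e)\ge1$ for every inactive $e\in M_t$, and $g^h(e)\le0$ for every inactive $e\notin M_t$.
\end{itemize}
It has at most $4m$ inequalities, each of the form $h_j-h_i\le c_{ij}$ with $c_{ij}\in\Z$. Since $h=0$ is a solution, all $c_{ij}$ are nonnegative.

Let $\chi(F)$ be the incidence vector of $F\subseteq E$, and let $z_j\in\{0,\pm1\}^E$ be the change in this vector when $\rho_j$ is eliminated during the turn. If $\rho_j$ is trivial, then $z_j=0$. Otherwise $z_j$ is $1$ on the edges of the agent darts of $\rho_j$ and $-1$ on the edges of its job darts.

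\begin{theorem}
\label{thm:structure}
The counter vectors of the states equivalent to $t$ are exactly the vectors $y^h$, where $h$ is an integer solution of $\mathcal S_t$. The state $t'$ with $y_{t'}=y^h$ satisfies
\begin{equation}
\label{eq:affine}
\chi(M_{t'})=\chi(M_t)+\sum_{j=1}^r h_jz_j .
\end{equation}
\end{theorem}
\begin{proof}
Let $h$ be an integer solution. By (S1), $y^h$ is the counter vector of a state $t'$, whose gaps are $g^h$. By (S2), the entry of $\chi(M_{t'})$ at an active edge $e$ is $g^h(e)$. By (S3), an inactive edge is in $M_{t'}$ if and only if it is in $M_t$. This proves \eqref{eq:affine}. Each $z_j$ sums to zero over the edges at any vertex, so $t'$ is equivalent to $t$.

For the converse, we first show that any rotation $\rho$ exposed at a state equivalent to $t$ is one of $\rho_1,\dots,\rho_r$. Choose $j$ such that $\rho_j$ meets $\rho$. Each of $\mathbf 1_\rho$ and $\mathbf 1_{\rho_j}$ is a difference of counter vectors of two states equivalent to $t$. By Lemma~\ref{lem:const}, $\mathbf 1_\rho$ is constant on $\rho_j$ and $\mathbf 1_{\rho_j}$ is constant on $\rho$. Hence $\rho=\rho_j$.

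Now let $t'$ be equivalent to $t$, and choose an integer $k$ with $t-kd\le t'$. By Lemma~\ref{lem:walk} and the previous paragraph, $t'$ is reached from $t-kd$ by eliminating rotations from $\{\rho_1,\dots,\rho_r\}$, possibly with repetitions. So $y_{t'}=y^h$ for an integer vector $h$, and (S1) holds.

The gaps at $t-kd$ are the same as at $t$. The darts of an inactive edge form one-dart rotations, which never flip anything. This gives (S3). The darts of an active edge lie in larger rotations, which flip the edges of their darts whenever they are eliminated. So every change in the gap of an active edge is from 0 to 1 or from 1 to 0. This gives (S2). \qed
\end{proof}

As an example, take unit capacities and the preferences $a\colon b\succ b'$, \ $a'\colon b'\succ b$, \ $b\colon a'\succ a$, and $b'\colon a\succ a'$. Let $t_a=t_{a'}=1$ and $t_b=t_{b'}=4$, so that $M_t=\{(a,b),(a',b')\}$. The turn has two rotations. The first switches to the other perfect matching and the second switches back. The system $\mathcal S_t$ reduces to $0\le h_1-h_2\le1$. Each rotation has to wait for the other, so precedence is cyclic and is not a partial order.

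Theorem~\ref{thm:structure} lets us eliminate a long sequence of rotations at once. Say that a state $t$ is {\em $R$-bounded} if $|t_v|\le R\cdot d(v)$ for all $v$. Its counters then lie in $[-R,R]$.

\begin{corollary}
\label{cor:jump}
Let $t\le w$ be $R$-bounded states. Among the states that are equivalent to $t$ and at most $w$ there is a greatest one, $t'$, and it can be found in $O(m+R)$ time. At $t'$, following pointers from any vertex leads along a simple path, possibly of length zero, to a vertex $u$ with $t'_u=w_u$.
\end{corollary}
\begin{proof}
The condition $t'\le w$ says that $h_j\le\beta_j$ for all $j$, where $\beta_j=\min_{\alpha\in\rho_j}(y_w(\alpha)-y_t(\alpha))\in[0,2R]$. Form a digraph with an arc $i\to j$ of length $c_{ij}$ for each inequality of $\mathcal S_t$, and an arc of length $\beta_j$ from a new source to each $j$. The distances from the source form the greatest solution of $\mathcal S_t$ with $h\le\beta$. All lengths are nonnegative integers and all distances are at most $2R$. So Dijkstra's algorithm with buckets~\cite{Dial69} takes $O(m+R)$ time.

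At $t'$, consider the vertices $v$ with $t'_v<w_v$. None of them is idle, and their pointers contain no cycle among them. Otherwise we could eliminate a rotation and obtain a greater equivalent state that is still at most $w$. The last assertion follows. \qed
\end{proof}

\section{A two-phase algorithm}
\label{sec:algo}
We now compute a witness. Define the {\em excess} and the {\em deficit} of a state by
\[
\ex(t)=\sum_v\max\{0,s_t(v)-q(v)\},\qquad \df(t)=\sum_v\max\{0,p(v)-s_t(v)\}.
\]
A regular state is a witness if and only if both are zero. The first phase finds a regular state in which both are small. The second phase removes them one unit at a time.

Two observations are used in both phases. First, every counter of $v$ is $\ell(v)$ or $\ell(v)+1$. So for an edge $e=(a,b)$,
\begin{equation}
\label{eq:levels}
e\in M_t\ \Longrightarrow\ \ell(b)\le\ell(a)+2,\qquad\quad e\notin M_t\ \Longrightarrow\ \ell(b)\ge\ell(a)+1 .
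\end{equation}
Second, for $X\subseteq V$, let $\In(X)$ be the set of edges with their job in $X$ and their agent outside, and let $\Out(X)$ be the set of edges with their agent in $X$ and their job outside. Then every $F\subseteq E$ satisfies
\begin{equation}
\label{eq:cut}
s_F(X):=\sum_{v\in X}s_F(v)=|F\cap\In(X)|-|F\cap\Out(X)|\ \ge\ -|\Out(X)| .
\end{equation}
Fix a feasible matching $F$ for the analysis. Let
\[
L=\max\Big\{1,\sum_v\low(v)\Big\},\qquad K=2+\big\lceil\min\{\sqrt L,\,n^{2/3}\}\big\rceil,\qquad R=5n .
\]
Note that $3\le K\le R=O(m)$.

\subsection{A truncated proposal phase}
Start from $t=-Kd$. As long as some vertex $v$ satisfies one of the following conditions, advance $v$:
\begin{itemize}
\item $t_v<0$ and $s_t(v)>p(v)$;
\item $0\le t_v<K\cdot d(v)$ and $s_t(v)>q(v)$.
\end{itemize}

\begin{lemma}
\label{lem:phase1}
This phase takes $O(Km)$ time. It ends in a regular $K$-bounded state whose excess and deficit are each at most $4K$.
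\end{lemma}
\begin{proof}
There are at most $4Km$ advances. Each affects at most two vertices, so it takes constant time if we maintain a list of the eligible vertices.

Once $v$ has been advanced, it satisfies $s_t(v)\ge p(v)$, and it satisfies $s_t(v)\ge q(v)$ if $t_v>0$. Indeed, this holds right after each advance of $v$, and the advances of other vertices do not lower its load. Together with the stopping rule, this shows that the final state $t$ is regular. It also shows that every vertex with $s_t(v)>q(v)$ is at level $K$, and every vertex with $s_t(v)<p(v)$ is at level $-K$.

Let $X_k=\{v:\ell(v)\ge k\}$ and $\kappa_k=|M_t\cap\In(X_k)|$. By \eqref{eq:levels}, $\Out(X_k)\subseteq M_t$. So \eqref{eq:cut} gives
\[
s_t(X_k)-s_F(X_k)\le\kappa_k .
\]
Also by \eqref{eq:levels}, an edge counted by $\kappa_k$ has its agent at level $k-2$ or $k-1$ and its job at level $k$ or $k+1$. Each edge is counted for at most two values of $k$.

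Let $3\le k\le K$. By regularity, all $v\in X_k$ have $s_t(v)\ge q(v)$, and $X_k$ contains all the excess. Since $s_F\le q$, we get $\ex(t)\le s_t(X_k)-s_F(X_k)\le\kappa_k$. The agent $a$ of a counted edge has positive level, so regularity gives $|M_t(a)|\le\low(a)$. Thus these $K-2$ values $\kappa_k$ sum to at most $2L$.

Let $-K+1\le k\le-2$. All $v\notin X_k$ have $s_t(v)\le p(v)$, and $V\setminus X_k$ contains all the deficit. Since $s_F\ge p$ and loads sum to zero,
\[
\df(t)\le s_F(V\setminus X_k)-s_t(V\setminus X_k)=s_t(X_k)-s_F(X_k)\le\kappa_k .
\]
The job $b$ of a counted edge has negative level, so $|M_t(b)|\le\low(b)$. These $K-2$ values $\kappa_k$ also sum to at most $2L$.

Finally, each of the two ranges contains a $k$ for which levels $k-2,\dots,k+1$ hold at most $4n/(K-2)$ vertices in total. As $G$ is simple and bipartite, this $k$ has $\kappa_k\le4n^2/(K-2)^2$. So the excess and the deficit are each at most
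\[
\min\Big\{\frac{2L}{K-2},\ \frac{4n^2}{(K-2)^2}\Big\}\le4(K-2),
\]
where we used that $K-2\ge\sqrt L$ or $K-2\ge n^{2/3}$. \qed
\end{proof}

\subsection{An augmentation step}
\begin{lemma}
\label{lem:phase2}
Let $t$ be a regular $R$-bounded state with $\ex(t)>0$. In $O(m)$ time we can find a regular $R$-bounded state $t''$ with $\ex(t'')=\ex(t)-1$ and $\df(t'')\le\df(t)$. The same holds with excess and deficit interchanged.
\end{lemma}
\begin{proof}
Write $s=s_t$. Let $w_v=0$ if $s(v)<q(v)$, and let $w_v=R\cdot d(v)$ otherwise. Then $t\le w$. Any state with loads $s$ that lies between $t$ and $w$ is regular and $R$-bounded. The step is as follows.
\begin{enumerate}
\item Compute the greatest state $t'\le w$ equivalent to $t$, using Corollary~\ref{cor:jump}. Note that $t'\ge t$.
\item Choose $v_0$ with $s(v_0)>q(v_0)$. At $t'$, follow the pointers $v_0,v_1,\dots,v_k$ up to the first vertex $v_k$ with $t'_{v_k}=w_{v_k}$.
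\item Advance each of $v_0,\dots,v_{k-1}$ once, and call the result $t''$.
\end{enumerate}
This takes $O(m+R)=O(m)$ time.

We claim that $s(v_k)<q(v_k)$. In the following argument, levels refer to $t'$. Direct the edges of $M_{t'}$ from job to agent and all other edges from agent to job. Let $X$ be the set of vertices reachable from $v_0$. Then $M_{t'}$ contains $\Out(X)$ and is disjoint from $\In(X)$. By \eqref{eq:cut},
\[
s(X)=-|\Out(X)|\le s_F(X)\le\sum_{v\in X}q(v).
\]
Since $s(v_0)>q(v_0)$, some $u\in X$ has $s(u)<q(u)$, and so $\ell(u)\le0$. By \eqref{eq:levels}, the level drops by at most 2 along any directed edge. Hence $\ell(v_0)\le2(n-1)$. A pointer runs along an edge of gap 0 or 1, and the levels of the ends of such an edge differ by at most~3. Hence $\ell(v_k)\le5(n-1)<R$. So $w_{v_k}\ne R\cdot d(v_k)$, which proves the claim. In particular, $k\ge1$ and $t'_{v_k}=0$.

The path is simple, so step~3 flips each of its edges and moves one unit of load from $v_0$ to $v_k$. The new load of $v_0$ is at least $q(v_0)$, and the new load of $v_k$ is at most $q(v_k)$. So the excess drops by one and the deficit does not grow.

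We have $t\le t''\le w$, so $t''$ is $R$-bounded and the regularity conditions hold at all vertices whose load is unchanged. They hold at $v_k$ because $t''_{v_k}=0$. They hold at $v_0$ because its load is at least $q(v_0)$ and $t''_{v_0}\ge t_{v_0}\ge0$.

For the last assertion, exchange the roles of agents and jobs and replace $t$ by $-t$. All scanning orders are reversed, and
\[
\Big\lfloor\frac{-t_v-(d(v)+1-i)}{d(v)}\Big\rfloor+1=-\Big(\Big\lfloor\frac{t_v-i}{d(v)}\Big\rfloor+1\Big).
\]
So every counter changes sign and every gap is preserved. The loads change sign and $[p,q]$ becomes $[-q,-p]$. Thus regularity and boundedness are preserved, while excess and deficit trade places. \qed
\end{proof}

After the first phase, at most $8K$ applications of Lemma~\ref{lem:phase2} reduce the excess and the deficit to zero. We have proved the following.

\begin{theorem}
\label{thm:witness}
If a feasible matching exists, then a $5n$-bounded witness can be computed in $O(m\cdot\min\{\sqrt L,\,n^{2/3}\})$ time.
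\end{theorem}

\subsection{From critical matchings to feasible matchings}
\label{sec:critical}
It remains to drop the assumption that a feasible matching exists. We use the standard minimum cut description of the optimal matchings.

Let $\met_A(N)=\sum_{a\in A}\min\{|N(a)|,\low(a)\}$, and define $\met_B$ likewise. Every critical matching maximizes both $\met_A$ and $\met_B$ over all matchings~\cite[Section~1]{NNRS22}. So the critical matchings are exactly the common maximizers. For maximum matchings this is immediate, as $\met_B=0$.

Compute a maximum matching $M_0$ for the capacities $\low$ on $A$ and $\capac$ on $B$. Its size is at most~$\Lambda$. The blocking flow method takes $O(m\cdot\min\{\sqrt\Lambda,n^{2/3}\})$ time~\cite{HK73,ET75}: each phase takes $O(m)$ time, and $O(\min\{\Lambda/k,n^2/k^2\})$ augmentations remain after $k$ phases.

Direct the edges of $M_0$ from job to agent and all others from agent to job. Let $X$ be the set of vertices reachable from the agents $a$ with $|M_0(a)|<\low(a)$. Every matching $N$ satisfies
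\begin{align*}
\met_A(N)&\le\sum_{a\in A\setminus X}\low(a)+\sum_{a\in A\cap X}|N(a)|\\
&\le\sum_{a\in A\setminus X}\low(a)+\sum_{b\in B\cap X}\capac(b)+|\Out(X)| .
\end{align*}
Equality holds throughout if and only if the following conditions hold:
\begin{itemize}
\item $|N(a)|\ge\low(a)$ for $a\in A\setminus X$, and $|N(a)|\le\low(a)$ for $a\in A\cap X$;
\item $|N(b)|=\capac(b)$ for $b\in B\cap X$;
\item $N$ contains $\Out(X)$ and is disjoint from $\In(X)$.
\end{itemize}
The matching $M_0$ satisfies these conditions because it has no augmenting path. So they describe the maximizers of $\met_A$. The lower bounds that they impose on degrees sum to at most $\max_N\met_A(N)$.

Do the same for $\met_B$ and impose both sets of conditions. The critical matchings are then described by a degree interval at each vertex, a set of forced edges, and a set of forbidden edges. Delete the forced and the forbidden edges. Subtract the number of forced edges at each vertex from its two bounds, replacing negative lower bounds by zero, and delete isolated vertices.

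The feasible matchings of this {\em reduced instance} are the critical matchings of $G$ with the forced edges removed. Votes are unaffected, since edges common to two matchings take no part in their comparison. The reduced instance has $L\le\Lambda$. Theorem~\ref{thm:first} now follows from Theorem~\ref{thm:witness} and Lemma~\ref{lem:suff}.

\section{A min-cost flow problem}
\label{sec:cost}
This section proves Theorem~\ref{thm:second}. For perfect matchings, set $\low=\capac$. For maximum matchings in a one-to-one instance, pass to the reduced instance of Section~\ref{sec:critical}; the forced and forbidden edges give constant coordinates. In both cases $L\le2\mu$. By Lemmas~\ref{lem:suff} and~\ref{lem:nec}, the matchings to be described are exactly the sets $M_t$ where $t$ is a witness. The next lemma is a form of the rural hospitals property.

\begin{lemma}
\label{lem:rural}
Any two witnesses $t$ and $t'$ are equivalent.
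\end{lemma}
\begin{proof}
Let $t''=t\vee t'$, and consider a vertex $v$ with, say, $t_v\ge t'_v$. By \eqref{eq:mono}, $s_{t''}(v)\ge s_t(v)$. If $t_v=t'_v$, then also $s_{t''}(v)\ge s_{t'}(v)$. Otherwise $t_v>0$ or $t'_v<0$. Then $s_t(v)=q(v)$ or $s_{t'}(v)=p(v)$, and either way $s_t(v)\ge s_{t'}(v)$. So $s_{t''}\ge s_t$ and $s_{t''}\ge s_{t'}$. All three vectors sum to zero, hence they are equal. \qed
\end{proof}

\paragraph{\bf The formulation.}
Compute a $5n$-bounded witness $t$ by Theorem~\ref{thm:witness}, and build $\mathcal S_t$ in $O(m)$ time. By Lemma~\ref{lem:rural}, the witnesses are the regular states equivalent to $t$. Regularity adds the following constraints, where $e_1,\dots,e_{d(v)}$ is the scanning order of $v$:
\[
y^h(v,e_1)\le0\ \text{ if }s_t(v)<q(v),\qquad\quad y^h(v,e_{d(v)})\ge0\ \text{ if }s_t(v)>p(v).
\]
There are none of these in the perfect case and at most one per vertex in the one-to-one case. Each bounds a single variable $h_j$. Replace $h_j$ in it by $h_j-h_0$, where $h_0$ is a new variable. This does not change the image under \eqref{eq:affine}, because $\sum_jz_j=0$ and so adding a constant to all variables has no effect.

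We obtain at most $4m+n$ inequalities $h_j-h_i\le c_{ij}$ with integers $0\le c_{ij}=O(n)$. By Theorem~\ref{thm:structure}, the map \eqref{eq:affine} sends their integer solutions onto the incidence vectors of $\mathcal P$. The constraint matrix is totally unimodular, so the real solutions are the convex hull of the integer solutions. Their image is therefore the convex hull of the incidence vectors. This proves the first assertion of Theorem~\ref{thm:second} and item~1.

\paragraph{\bf Optimization.}
Let $\gamma_j=\sum_e\cost(e)z_j(e)$ for $j\ge1$, and let $\gamma_0=0$. We have to minimize $\sum_j\gamma_jh_j$ subject to the difference constraints. This linear program is feasible and bounded. Its dual is a min-cost flow problem with a node of supply $\gamma_j$ for each variable, and an uncapacitated arc $i\to j$ of cost $c_{ij}$ for each inequality.

Given an optimal flow, add a source with arcs of length 0 to all nodes of the residual network. The distances from the source are integers. They satisfy all the inequalities, with equality on the arcs that carry flow. By complementary slackness they form an optimal $h$, and \eqref{eq:affine} gives a min-cost member of $\mathcal P$.

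The algorithm of~\cite{vdB23} solves min-cost flow deterministically in $m^{1+o(1)}\log U\log W$ time on $O(m)$ arcs, when supplies and capacities are integers of absolute value at most $U$ and costs are integers of absolute value at most $W$. Here $W=O(n)$. We may take $U=2mC$, because $\sum_j|\gamma_j|\le2mC$ and some optimal flow is acyclic.

The distances can be obtained by a second call, which sends one unit from the source to every node of the residual network. An optimal flow for this problem uses only arcs of shortest paths, and its support reaches every node. So one graph search yields the distances. The total time is $m^{1+o(1)}\log C$. For real costs we use Orlin's algorithm~\cite{Orl93}, which solves an uncapacitated instance with $O(m)$ nodes and arcs in $O(m^2\log^2m)$ operations. This completes the proof of Theorem~\ref{thm:second}.

\begin{remark}
In the perfect case, an edge belongs to some popular perfect matching if and only if it is in $M_t$ or is active. Indeed, every active edge enters the matching during the turn, and (S3) excludes all other edges outside $M_t$. So all such edges are identified in $O(m)$ time once one witness is known.
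\end{remark}

\section{Conclusions and open problems}
The rotations of the colorful instance repeat with period one turn, and a single turn determines all states with given loads. This gave a linear-size description of popular perfect matchings. It also gave a linear-time augmentation step that preserves the certificate of popularity, and hence an $O(m\sqrt n)$ algorithm for popular maximum matchings.

The main question left open is whether a popular maximum matching can be found in almost-linear time. By Section~\ref{sec:cost}, the two min-cost problems would then be solvable in almost-linear time as well, provided that the algorithm also returns a witness. A second question is whether Theorem~\ref{thm:structure} has an analogue under the matroid constraints of~\cite{CKTY24}. Finally, Lemma~\ref{lem:nec} does not cover maximum matchings that leave vacancies at vertices of capacity greater than one. So our results do not address the min-cost question for such instances that was raised in~\cite{KM24}.

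\end{document}
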